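# Sharp bounds for finite simple groups acting on homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** *For $n\ge 42$, the largest finite simple group which acts smoothly and faithfully on a homology $n$-sphere is the alternating group $\mathbb A_{n+2}$, and the number of such simple groups is $n+O(n/\log n)$. An arbitrary finite group acting on a homology $n$-sphere, or on an acyclic $n$-manifold, has an abelian normal subgroup of index at most $e^{(6+o(1))n^2}$. The quadratic exponent cannot be lowered for smooth actions on $\mathbb R^n$, nor for actions on $S^n$ which are smooth away from one fixed point.*

AMS classification: 57S17; 57S25; 20E32; 20F55

## 1. Introduction

By a homology $n$-sphere we mean a closed $n$-manifold with the integral homology of $S^n$. Simple groups are nonabelian, and actions are smooth and faithful unless stated otherwise.

Guazzi and Zimmermann [11] proved that only finitely many finite simple groups act on homology spheres of a given dimension. They asked whether Jordan's theorem on linear groups extends to such actions. Mundet i Riera [14] showed that it does, also for acyclic manifolds, and continuous actions are treated in [5, 15]. These theorems assert the existence of a bound in each dimension, without giving its size. For linear groups the size is known: Collins [4] proved that the optimal Jordan bound for ${\rm GL}_n(\mathbb C)$ is $(n+1)!$ if $n\ge71$.

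Our main result is the sharp form of the finiteness theorem of [11].

**Theorem 1.** *Let $n\ge42$. A finite simple group $G$ acting on a homology $n$-sphere satisfies*
$$|G|\le (n+2)!/2,$$
*with equality exactly for $\mathbb A_{n+2}$, which acts linearly on $S^n$. If $G$ is neither alternating nor sporadic, then*
$$|G|<(n+2)^{\max\{31,\;10+2\log_2(n+2)\}}.$$
*Up to isomorphism, the number of finite simple groups acting on homology $n$-spheres is $n+O(n/\log n)$.*

For arbitrary finite groups we make the theorem of [14] quantitative.

**Theorem 2.** *A finite group acting on a homology $n$-sphere, or on an acyclic $n$-manifold, has an abelian normal subgroup of index at most $e^{(6+o(1))n^2}$, where the error term depends only on $n$.*

Both proofs use the classification of the finite simple groups. In view of Theorem 1 and [4], one might expect a factorial bound in Theorem 2. There is no such bound in this generality.

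**Theorem 3.** *There are finite groups $G_n$, acting smoothly on $\mathbb R^n$, in which every abelian subgroup has index at least $e^{(1/200-o(1))n^2}$.*

So the optimal Jordan bound for ${\rm Diff}(\mathbb R^n)$ is $e^{\Theta(n^2)}$. By adding or removing a point, the same holds for continuous actions on $S^n$ which are smooth away from one global fixed point. For large $n$ the groups $G_n$ do not embed in ${\rm O}(n+1)$. The existence of finite groups acting smoothly but not linearly on $\mathbb R^n$ is listed as open in [14, section 1.3]; for topological examples on spheres see [23]. We do not know whether Theorem 2 can be improved for everywhere smooth actions on homology spheres.

The main difficulty in Theorem 1 is to exclude $\mathbb A_{n+3}$.

**Theorem 4.** *For $m\ge45$, the least dimension of a homology sphere with an action of $\mathbb A_m$ is $m-2$.*

Zimmermann conjectured this for all $m\ge 6$ in [20], and proved it for primes $m\equiv3 \bmod 4$ in [22]. We do not treat the remaining values $m<45$. Our proof compares the reflection groups which act on the fixed point sets of a Klein four-group and of a 3-cycle.

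Section 2 deduces Theorem 1 from Theorem 4. Theorems 2, 3 and 4 are proved in sections 3, 4 and 5.

## 2. Proof of Theorem 1

Put $N=n+1$ and $\dim\emptyset=-1$. By Smith theory, the fixed point set of a $p$-group acting on a homology $n$-sphere $M$ is a mod $p$ homology sphere, of even codimension if $p$ is odd.

Let $E$ be an elementary abelian $p$-group acting on $M$. For a subgroup $H$ of index $p$, put $m_H=\dim M^H-\dim M^E$. The Borel formula [2, Theorem XIII.2.3], valid for all mod $p$ homology spheres, says that $n-\dim M^E=\sum_H m_H$. Applying it also to $E/K$ acting on $M^K$, for $K\le E$, we get
$$\sum_H m_H\le N,\qquad n-\dim M^K=\sum_{H\not\supseteq K}m_H. \tag{1}$$

**Lemma 1.** *Let a finite group $G$ act on a homology $n$-sphere or acyclic $n$-manifold $M$.*

*i) Every $p$-subgroup of $G$ embeds in ${\rm O}(N)$.*

*ii) For every elementary abelian $p$-subgroup $E$, the character group of $E$ has a generating set of at most $N$ elements which is invariant under the normalizer of $E$.*

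*Proof.* If $M$ is acyclic, a $p$-subgroup has a nonempty connected fixed point set. Its tangent representation is faithful and independent of the fixed point, which gives both statements.

Let $M$ be a homology sphere. By Dotzel and Hamrick [8], a $p$-group acting on $M$ has a linear action on $S^n$ with the same fixed point dimensions for all subgroups. This gives i).

For ii) we use the argument of [11, Lemma 2]. Suppose that $m_H>0$, and that $g$ normalizes $E$ and $H$ and acts on $E/H$ as $y\in\mathbb F_p^*$. We claim that $y^{m_H}=1$, and may assume that $p$ is odd.

The group $E/H$ acts freely on $X=M^H-M^E$, which by duality has the mod $p$ cohomology of $S^{m_H-1}$. Since the quotient is finite-dimensional, the transgression
$$H^{m_H-1}(X;\mathbb F_p)\to H^{m_H}(E/H;\mathbb F_p)$$
is an isomorphism. As $X$ has finitely generated homology, the left side is the reduction mod $p$ of $H^{m_H-1}(X;\mathbb Z)/{\rm torsion}\cong\mathbb Z$. So $g$ acts there as $\pm1$, while on the right side it acts as $y^{m_H/2}$. This proves the claim.

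For each orbit of the normalizer on the subgroups $H$ with $m_H>0$, choose one character whose kernel $H$ lies in that orbit. By the claim, the orbit of this character is at most $m_H$ times as long as that of $H$. By (1), these orbits contain at most $N$ characters altogether. Their common kernel fixes $M$ pointwise, again by (1), so they generate. ∎

Part ii) allows us to argue as Landazuri and Seitz [13] do for linear representations.

**Proposition 1.** *Let $S$ be a simple group of Lie type in characteristic $p$ whose elementary abelian $p$-subgroups satisfy the conclusion of Lemma 1 ii). With $x=N+1$, we have $|S|<x^{\max\{31,\,10+2\log_2x\}}$.*

*Proof.* Suppose that $S$ contains a quotient of ${\rm SL}_d(q)$ by a central subgroup, where $q$ is a power of $p$. Let $E\cong\mathbb F_q^{d-1}$ consist of the matrices $\left(\begin{smallmatrix}I&v\\0&1\end{smallmatrix}\right)$. If $d\ge3$, then ${\rm SL}_{d-1}(q)$ is transitive on the nontrivial characters of $E$. If $d=2$, the diagonal matrices act on these characters with orbits of length $(q-1)/\gcd(2,q-1)$. Hence
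$$q^{d-1}\le x\ \text{ if $d\ge3$ or $q$ is even},\qquad q<2x\ \text{ in all cases}. \tag{2}$$
For the orders and the subgroups used below, see [10, chapters 2 and 3].

Each of the groups
$${\rm PSL}_d(q),\ {\rm PSp}_{2d}(q),\ \Omega_{2d+1}(q),\ {\rm P}\Omega^+_{2d}(q),\ {\rm P}\Omega^-_{2d+2}(q),\ {\rm PSU}_{2d}(\sqrt q),\ {\rm PSU}_{2d+1}(\sqrt q)$$
with $d\ge2$ contains such a quotient of ${\rm SL}_d(q)$ and has order less than $q^{(d+1)(2d+1)}$. For $d=2$ this is less than $(2x)^{15}\le x^{30}$. For $d\ge3$ it is at most $x^{2d+8}\le x^{10+2\log_2x}$.

Each group in the following table contains such a quotient of ${\rm SL}_d(q)$ and has order less than $q^e$. In every case $e/(d-1)\le31$.

| $S$ | $G_2(q)$ | ${}^3D_4(q)$ | $F_4(q)$ | ${}^2E_6(\sqrt q)$ | $E_6(q)$ | $E_7(q)$ | $E_8(q)$ |
|---|---|---|---|---|---|---|---|
| $d$ | 3 | 3 | 3 | 3 | 6 | 7 | 9 |
| $e$ | 14 | 28 | 52 | 39 | 78 | 133 | 248 |

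For ${\rm PSU}_3(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ we apply (2) with $d=2$, obtaining orders less than $(2x)^8$, $(2x)^7$ and $x^{26}$. Finally, the centre of a Sylow 2-subgroup of ${}^2B_2(q)$ is elementary abelian of order $q$, and its normalizer is transitive on its nontrivial characters. So $|{}^2B_2(q)|<q^5\le x^5$. ∎

*Proof of Theorem 1.* Here $x=n+2\ge44$. By Theorem 4, the simple alternating groups which occur are exactly $\mathbb A_5,\dots,\mathbb A_{n+2}$. Every sporadic group has order less than $10^{54}<44!/2$. The Tits group has order less than $44^{31}$, and all remaining simple groups are covered by Proposition 1.

We have $44^{31}<10^{51}$, and by induction $x^{31}<x!/2$ for all $x\ge44$. The exponent $10+2\log_2x$ exceeds 31 only if $x>1448$. It is then less than $x/2$, and $x^{x/2}<x!/2$. This proves the statements on orders.

The proof of Proposition 1 leaves $O(n/\log n)$ groups with $d=2$ or of Suzuki type, since $q<2x$ is a prime power. It leaves $O(\sqrt n\log n)$ groups with $d\ge3$. Together with the $n-2$ alternating groups, this gives the count. ∎

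**Remark.** The proof of Lemma 1 also shows that ${\rm PSU}_3(3)$ does not act on a homology 5-sphere $M$. This was asserted in the preprint [21], but is stated as a conjecture in the later paper [11]. A Sylow 3-subgroup is extraspecial of order 27, so by [8] its centre $\mathbb Z_3$ would act freely. A diagonal element of order 8 inverts this centre. By the transgression it acts as $(-1)^3$ on $H^5(M;\mathbb F_3)$, whereas a simple group preserves orientation.

## 3. Proof of Theorem 2

Let $G$ be as in Theorem 2, and let $\Lambda={\rm lcm}(1,\dots,N)=e^{(1+o(1))N}$.

**Lemma 2.** *A section of $G$ of exponent dividing $a$ has order dividing $N!\,a^N$. In particular, an elementary abelian section has rank at most $2N$.*

*Proof.* A Sylow $p$-subgroup of the section is a quotient of a $p$-subgroup $P$ of $G$. By Lemma 1 i), $P$ is a monomial subgroup of ${\rm GL}_N(\mathbb C)$. Thus $P$ has an abelian normal subgroup of rank at most $N$ and of index dividing $N!$. ∎

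As in the linear case [4], we work with the generalized Fitting subgroup (see [1, section 31]). Let $A$ be maximal among the abelian normal subgroups of $G$. Let $K=C_G(A)$, and let $F$ be the Fitting subgroup of $K$. We estimate the four factors of the series
$$G\ \ge\ K\ \ge\ K_1=C_K(F/A)\ \ge\ K_2=C_K(F)\ \ge\ A.$$

**3.1.** *The factor $G/K$.*

Let $g\in G$, and let $A_p$ be the Sylow $p$-subgroup of $A$. By Lemma 1 ii), $g^\Lambda$ centralizes the elements of order $p$ in $A_p$. It therefore induces an automorphism of $A_p$ of $p$-power order, which is also induced by the $p$-part $h$ of $g^\Lambda$.

By Lemma 1 i), applied to $\langle A_p,h\rangle$, the element $h$ permutes a generating set of at most $N$ characters of $A_p$. So $h^\Lambda$ centralizes $A_p$. Hence the exponent of $G/K$ divides $\Lambda^2$, and $|G/K|\le N!\,\Lambda^{2N}$.

**3.2.** *The factors $K/K_1$ and $K_1/K_2$.*

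Maximality of $A$ gives $Z(F)=A$. Also, $F$ has class at most 2. Indeed, if its class were $c\ge3$, the term $\gamma_{c-1}(F)$ of the lower central series would be abelian and noncentral, and $\gamma_{c-1}(F)A$ would contradict maximality.

Let $P$ be the Sylow $p$-subgroup of $F$. Let $\chi_i$, of degree $p^{a_i}$, be the irreducible constituents of a faithful character of $P$ of degree $N$. Then $P/Z(P)$ embeds in $\prod P/Z(\chi_i)$, and $|P/Z(\chi_i)|=p^{2a_i}$ by [12, Theorem 2.31]. So $P/Z(P)$ has exponent dividing $\Lambda^2$, and order $p^b$ with $b\le2\sum a_i\le2N/p$.

A group of order $p^b$ has at most $p^{b^2}$ automorphisms, and $\sum_p p^{-2}\log p<1/2$. Therefore $|K/K_1|\le e^{2N^2}$.

The group $K_1/K_2$ embeds in ${\rm Hom}(F/A,A)$, so its exponent divides $\Lambda^2$. Thus $|K_1/K_2|\le N!\,\Lambda^{2N}$.

**3.3.** *The factor $K_2/A$.*

Let $L_1,\dots,L_t$ be the components of $K$, and put $S_i=L_i/Z(L_i)$. The centralizer in $K$ of $FL_1\cdots L_t$ is $Z(F)=A$, so $K_2/A$ embeds in ${\rm Aut}(\prod S_i)$. Since simple groups are generated by two elements, $|K_2/A|\le t!\prod|S_i|^2$.

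Each $S_i$ contains a four-group, so $t\le N$ by Lemma 2. The degrees $m_i$ of the alternating factors satisfy $\sum2\lfloor m_i/4\rfloor\le2N$. Hence $\sum m_i\le7N$, and the product of their orders is at most $(7N)!$.

Apart from finitely many isomorphism types, every other $S_i$ is of Lie type in a characteristic $p$ not dividing $|Z(L_i)|$ [10, section 6.1]. Its elementary abelian $p$-subgroups lift isomorphically to $L_i$, together with the action of their normalizers. So Proposition 1 applies to $S_i$. Altogether, $|K_2/A|\le e^{O(N\log^2N)}$.

The four estimates give
$$|G/A|\le (N!)^2\,\Lambda^{4N}\,e^{2N^2+O(N\log^2N)}=e^{(6+o(1))n^2}.\qquad∎$$

## 4. Proof of Theorem 3

We use the method of attaching equivariant cells and thickening them to handles, as in Oliver [16] and Edmonds and Lee [9]. Our task is to keep the dimension small.

Let $A$ and $B$ be real representations of a finite group $\Gamma$. We say that a $\Gamma$-manifold $P$ has *type* $(A,B)$ if the $\Gamma$-vector bundles $TP\oplus(P\times B)$ and $P\times A$ become isomorphic after adding trivial representations of suitable dimensions. Manifolds need not be compact or connected here.

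**Lemma 3.** *Let $d\ge1$, and let $\pi$ be a nonempty finite set of primes. Let $P$ be a $\Gamma$-manifold of type $(A,B)$ which is $\Gamma$-homotopy equivalent to a countable $\Gamma$-CW complex $X_0$ of dimension at most $d$. Suppose that:*

*a) $\dim P\ge2d+4$, and the fixed point set of each nontrivial element has codimension at least $d+2$;*

*b) for each $p\in\pi$, a Sylow $p$-subgroup preserves a mod $p$ acyclic component of $P$ and acts freely on its complement.*

*Then $P\times\mathbb R$ is an open invariant subset of a $\Gamma$-manifold $M$ of type $(A,B)$ such that the action is free outside $P\times\mathbb R$, and $M$ is mod $p$ acyclic for all $p\in\pi$. Up to $\Gamma$-homotopy, $M$ arises from $X_0$ by attaching countably many free cells of dimension at most $d+1$. If $d\ge2$ and $\pi$ contains all prime divisors of $|\Gamma|$, then $M$ can be chosen contractible.*

*Proof.* Attach countably many free cells of dimension at most $d$ to obtain a $(d-1)$-connected complex $X_1$. The group $K=H_d(X_1)$ is free abelian.

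For $p\in\pi$, let $S$ and $Z\subset X_0$ be the Sylow subgroup and the component given by b). The mod $p$ chain complex of $(X_1,Z)$ consists of free $\mathbb F_pS$-modules. It is exact except in the top degree $d$, where its homology is $K/pK$. So $K/pK$ is projective over $\mathbb F_pS$, and hence over $\mathbb F_p\Gamma$.

Attach a countably infinite family of free orbits of $d$-cells by constant maps. By the Eilenberg swindle, each $K/pK$ becomes free of countably infinite rank. Choose a sequence in $K$ which is an $\mathbb F_p\Gamma$-basis modulo every $p\in\pi$. Represent it by maps of $S^d$ and attach free $(d+1)$-cells along them. The resulting complex $X$ is mod $p$ acyclic for all $p\in\pi$.

Under the additional hypotheses, $K$ is cohomologically trivial and $\mathbb Z$-free, hence projective over $\mathbb Z\Gamma$ [3, section VI.8]. After the swindle we can then use a $\mathbb Z\Gamma$-basis, and $X$ is contractible.

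Now number the orbits of new cells so that each is attached to the union of $X_0$ and the earlier ones. Starting with $P\times[0,1]$, we replace them one at a time by free orbits of handles, attached to the upper boundary. The dual handles have index at least $d+4$, so each attaching sphere, of dimension at most $d$, can be pushed into this boundary. By a) and general position, it can be made to miss the singular set and to embed in the quotient.

The given bundle isomorphism provides a stable framing of the normal bundle of this sphere. It comes from an actual framing, since the normal bundle has rank at least $d+4$. With this framing the bundle isomorphism extends over the handle (as in [19, Theorem 1.1]), and by equivariance over its translates. The union of the interiors of the successive manifolds is the required $M$. ∎

Since the groups ${\rm Sp}(k)$ are 2-connected, obstruction theory gives the following fact.

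$(*)$ *An isomorphism of quaternionic $\Gamma$-vector bundles extends over free cells of dimension at most 3. In particular, such a bundle over a free complex of dimension at most 3 is equivariantly trivial.*

**4.1.** *The groups.*

Let $r\ge2$, and let $L$ be the product of the primes $q$ with $2r<q\le4r$. For each such $q$ and each $1\le i\le r$, choose a prime $p=p(q,i)\equiv1\bmod q$. We take these primes distinct and larger than $4r$. Let $D_{q,i}=\mathbb Z_p\rtimes\mathbb Z_q$ be nonabelian, and put
$$G_i=\prod_qD_{q,i},\qquad G=G_1\times\dots\times G_r.$$
The abelianization of $G$ is $(\mathbb Z_L)^r$. An abelian subgroup of $G$ projects to a subgroup of index at least $q$ in each $D_{q,i}$. Its index in $G$ is therefore at least $L^r=e^{(2+o(1))r^2}$.

Let $W_{q,i}$ be the quaternionification of a faithful irreducible complex representation of $D_{q,i}$, of degree $q$. Let $R_{q,i}$ be the regular quaternionic representation of the quotient $\mathbb Z_q$. The two have isomorphic restrictions to the subgroup $\mathbb Z_q$.

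**4.2.** *Two building blocks.*

Let $\ell$ be a prime not dividing the order of a group $\Gamma$. Apply Lemma 3 to $\Gamma\times\mathbb R^6$, with $d=1$ and $\pi=\{\ell\}$. We obtain a mod $\ell$ acyclic free $\Gamma$-manifold $F(\Gamma,\ell)$ of dimension 7 and type $(0,0)$, equivalent to a 2-dimensional free complex.

Next fix $i$, and write $G_i=D_{q,i}\times\Gamma_q$. Let $\mathbb H_i$ be the quaternions, with $G_i$ acting through a faithful complex character of its abelianization $\mathbb Z_L$. Letting $\mathbb Z_q$ act trivially on $F(\Gamma_q,q)$, form
$$P_i=\coprod_q\big(G_i\times_{\mathbb Z_q\times\Gamma_q}F(\Gamma_q,q)\big)\times\mathbb H_i.$$
The nontrivial isotropy groups are the conjugates of the groups $\mathbb Z_q$. Each has fixed points in just one component, with codimension 4. So Lemma 3 applies, with $d=2$ and $\pi$ the set of prime divisors of $L$.

We obtain a 12-dimensional $G_i$-manifold $Y_i$ of type $(\mathbb H_i,0)$, equivalent to a 3-dimensional complex. It is mod $q$ acyclic for all $q\mid L$, and the subgroups $\mathbb Z_p$ act freely on it. We claim that
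$$Y_i\times W_{q,i}\cong Y_i\times R_{q,i}\quad\text{as $G_i$-vector bundles.} \tag{3}$$
Over the part of $P_i$ indexed by $q$, this holds because the two representations agree on $\mathbb Z_q\times\Gamma_q$. Over the part indexed by $q'\ne q$, the group $\mathbb Z_{q'}$ acts trivially on both, and $(*)$ applies to $F(\Gamma_{q'},q')$. By $(*)$ again, the isomorphism extends over $Y_i$.

**4.3.** *The action on Euclidean space.*

Put $Y=Y_1\times\dots\times Y_r$. Let $U=\mathbb H^{2r}$, where $(y_1,\dots,y_r)\in(\mathbb Z_L)^r$ acts on the $t$-th coordinate by $\zeta^{y_1+y_2t+\dots+y_rt^{r-1}}$, with $\zeta$ a primitive $L$-th root of unity. (This is the Reed–Solomon construction.) The numbers $1,\dots,2r$ are distinct mod $q$, so an element of order $q$ acts nontrivially on at least $r+1$ coordinates.

Consider the $20r$-dimensional $G$-manifold
$$P=(Y\times U)\ \sqcup\ \coprod_{q,i}F(G/\mathbb Z_p,p)\times W_{q,i}\times\mathbb R^{20r-7-4q},\qquad p=p(q,i).$$
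We check the hypotheses of Lemma 3, with $d=3r$ and $\pi$ the set of prime divisors of $|G|$.

An element of order $q$ has fixed points only in the mod $q$ acyclic component $Y\times U$, with codimension at least $4r+4$. An element of order $p(q,i)$ has fixed points only in the mod $p$ acyclic component indexed by $(q,i)$, with codimension $4q$. This gives a) and b).

Moreover, $P$ has type $(A,B)$ for
$$A=U\oplus\bigoplus_i\mathbb H_i\oplus\bigoplus_{q,i}W_{q,i},\qquad B=\bigoplus_{q,i}R_{q,i}.$$
On $Y\times U$ this follows from (3). On the component indexed by $(q,i)$, the tangent bundle is $W_{q,i}$ up to trivial summands. The group $\mathbb Z_p$ acts trivially on all other summands of $A$ and $B$, so by $(*)$ these give trivial bundles there.

Lemma 3 now yields a contractible manifold $M$ of dimension $20r+1$ with a faithful action of $G$. For $k\ge1$, the manifold $M\times\mathbb R^k$ is contractible and simply connected at infinity, hence diffeomorphic to a Euclidean space by Stallings [18]. Taking $r=\lfloor(n-2)/20\rfloor$ proves Theorem 3. ∎

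## 5. Proof of Theorem 4

An *ordered partition* of a set is a partition with a linear order on its blocks. We write $i<j$ if the block of $i$ precedes that of $j$, and $i\sim j$ if the two blocks coincide. The *Young subgroup* of a partition consists of the permutations preserving each block.

**Lemma 4.** *Let the symmetric group $\mathbb S_k$, $k\ge5$, act on a mod $p$ homology sphere $X$ of dimension $d\ge2$. Suppose that the fixed point set of each transposition is a hypersurface separating $X$. Then $k\le d+2$, and one can assign equivariantly to each point of $X$ an ordered partition of $\{1,\dots,k\}$ with the following properties.*

*i) The stabilizer of a point is the Young subgroup of its partition, and each condition $i<j$ is open.*

*ii) The fixed point set of a Young subgroup with $t$ blocks has codimension $k-t$ at each of its points. It is connected if $t\ge3$.*

*iii) Every ordered partition with at least two blocks occurs. If $k=d+2$, each one with two blocks occurs at exactly one point.*

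*Proof.* We use two theorems of Davis on groups generated by separating reflections. By [6, section 4], a chamber $Q$ is a manifold with corners which meets each orbit exactly once. The reflections in its walls form a Coxeter generating set $S$, and the stabilizer of $x\in Q$ is generated by the elements of $S$ fixing $x$.

For $T\subset S$, let $Q_T$ and $Q^T$ be the intersection and the union of the corresponding walls of $Q$. By [7],
$$H_*(X)\cong\bigoplus_{w}H_*(Q,Q^{S(w)}),\qquad S(w)=\{s\in S:\ l(ws)<l(w)\},$$
where $w$ runs over the group and $l$ is the word length. The same formula follows with $\mathbb F_p$ coefficients.

As $\mathbb S_k$ has abelianization $\mathbb Z_2$, there is only one conjugacy class of reflections, so $S$ consists of transpositions. Being a minimal generating set, they form a tree on $\{1,\dots,k\}$. This tree is a path, since the Coxeter graph of a finite group has no triangle. We may thus assume that $S=\{(i,i+1)\}$.

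Order the indices at $x\in Q$ by $1\le2\le\dots\le k$, with $i\sim i+1$ exactly when $(i,i+1)$ fixes $x$. Extending equivariantly gives i).

Every subset of $S$ occurs as some $S(w)$. The identity and the longest element already account for all the mod $p$ homology of $X$. Hence $Q$ and all $Q^T$ with $\emptyset\ne T\ne S$ are mod $p$ acyclic. By Mayer–Vietoris and induction on $|T|$, so is each face $Q_T$ with $T\ne S$. In particular $Q_T$ is nonempty and connected. It has codimension $|T|$, which gives $k\le d+2$ and iii).

The fixed point set in ii) is the union of $t!$ faces of chambers, of codimension $k-t$, one for each ordering of the blocks. If $t\ge3$, two such faces meet whenever their orderings differ by an exchange of adjacent blocks. This proves ii). ∎

The group $\mathbb A_m$ acts linearly on $S^{m-2}$. Suppose now that $m\ge45$ and that $\mathbb A_m$ acts on a homology sphere $M$ of dimension $n\le m-3$. Put $\Omega=\{1,\dots,m\}$, and write ${\rm cod}\,H=n-\dim M^H$ for a $p$-subgroup $H$.

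**5.1.** *The fixed point set of a four-group.*

For a 4-subset $C\subset\Omega$, let $V_C$ be the Klein four-group in ${\rm Alt}(C)$, and let $F_C=M^{V_C}$. Let $E$ be a product of $h=\lfloor m/4\rfloor$ such groups with disjoint supports.

The characters of $E$ which are nontrivial on exactly $t$ factors form a single orbit of $\mathbb A_4\wr\mathbb S_h<\mathbb A_m$. Its length is $3^t\binom ht$, which is $3h$ for $t=1$ and at least $9h$ for $t\ge2$. Since $N\le4h+1$, formula (1) forces $m_H=1$ for $t=1$, and $m_H=0$ otherwise. So a double transposition has codimension 2, and ${\rm cod}\,V_C=3$. Also $N\ge3h\ge33$.

Choose distinct $a,a'\in C$. Embed ${\rm Sym}(\Omega-C)$ in $\mathbb A_m$ by multiplying odd permutations by $(aa')$. It then acts on $F_C$. The kernel is a normal subgroup which acts faithfully on a 3-dimensional normal space, so it is trivial.

For distinct $i,j\notin C$, the group $D=\langle V_C,(aa')(ij)\rangle$ is dihedral of order 8. Its centre is generated by a double transposition $z$. Its subgroups of order 4 are a cyclic group $Z$ and two four-groups. All involutions of these four-groups are double transpositions, so both have codimension 3 by (1). The Borel formula for $D/\langle z\rangle$ acting on $M^z$ reads
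$${\rm cod}\,D-2=2({\rm cod}\,D-3)+({\rm cod}\,D-{\rm cod}\,Z).$$
The last term is nonnegative, so ${\rm cod}\,D\le4$.

Thus $(ij)$, which acts nontrivially on $F_C$, fixes a hypersurface. This hypersurface separates, because $F_C$ is a mod 2 homology sphere. Lemma 4 gives $m-4\le(n-3)+2$, and therefore
$$n=m-3.$$

**5.2.** *The fixed point set of a 3-cycle.*

Suppose that a point $x$ is fixed by ${\rm Alt}(B)$, where $b=|B|\ge12$. We claim that
$$T_xM=R_B\oplus T', \tag{4}$$
where $R_B$ is the standard representation of dimension $b-1$ and ${\rm Alt}(B)$ acts trivially on $T'$.

Indeed, ${\rm Alt}(B)$ is generated by $b-2$ double transpositions: three generate $\mathbb A_5$, and each further letter requires one more. So the nontrivial part of $T_xM$ has dimension at most $2b-4$. By Rasala [17], an irreducible character of $\mathbb S_b$ has degree at least $b(b-3)/2$ unless it is trivial or standard, up to the sign character. Hence every irreducible character of $\mathbb A_b$ other than the trivial and standard ones has degree at least $b(b-3)/4>2b-4$. This proves (4).

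By Lemma 4 iii), such a point $x$ exists with $b=m-5$. For a 4-subset $C\subset B$, formula (4) shows that $M^{{\rm Alt}(C)}$ has codimension 3 at $x$. It therefore equals the connected manifold $F_C$. By conjugation, this holds for all 4-subsets.

Define $F_C=M^{{\rm Alt}(C)}$ for 3-subsets $C$ as well. By (4), this is a mod 3 homology sphere of codimension 2. The group ${\rm Sym}(\Omega-C)$ acts faithfully on it, as before.

Take $C\cup\{i,j\}\subset B$. By (4), the component $\Sigma$ through $x$ of the fixed point set of $(ij)$ in $F_C$ is a hypersurface. It is also a hypersurface in the mod 2 homology sphere $M^{(aa')(ij)}$, so it is orientable. Since $F_C$ is orientable and has first Betti number zero, $\Sigma$ separates $F_C$. The transposition exchanges the two sides, so $\Sigma$ is its whole fixed point set.

Thus, for $|C|=3$ and for $|C|=4$, Lemma 4 applies to $F_C$ in the extremal case $k=d+2$. Every point of $F_C$ receives an ordered partition of $\Omega-C$, whose order we denote by $<_C$. The stabilizer of $C$ in $\mathbb A_m$ acts on $F_C$ through ${\rm Sym}(\Omega-C)$. So we can choose the assignment for one $C$ of each size and transport it to the others by $\mathbb A_m$.

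**5.3.** *Compatibility of the orders.*

Let $C,C'$ be disjoint, with $|C|=c\in\{3,4\}$ and $|C'|=4$, and let $i,j$ be distinct indices outside $C\cup C'$. By Lemma 4 i), $X=F_C\cap F_{C'}$ is the fixed point set of ${\rm Sym}(C)$ in $F_{C'}$. In particular, the two actions of $(ij)$ on $X$ coincide.

By Lemma 4 ii), $X$ is connected and $(ij)$ fixes a connected hypersurface in it. The complement of this hypersurface has at most two components. They must be the sets $\{i<_Cj\}$ and $\{j<_Ci\}$, and likewise for $C'$. So the two orders of $i,j$ agree on $X$ up to a sign $\eta_c$. This sign depends only on $c$, since $\mathbb A_m$ is transitive on the data $(C,C',i,j)$.

Take three disjoint 4-sets avoiding $i,j$. By Lemma 4 iii), their fixed point sets have a common point with $i\not\sim j$. Comparing the three orders there gives $\eta_4^2=\eta_4$, so $\eta_4=1$. After reversing all orders belonging to 3-sets if necessary, also $\eta_3=1$.

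**5.4.** *Fixed point sets of dimension zero and one.*

Let $\pi$ be a partition of $\Omega$ with $t\le4$ blocks. Let $A_\pi$ be the group of even permutations in its Young subgroup, and let $M_\pi$ be the fixed point set of $A_\pi$. We claim that
$$M_\pi\ \text{is empty or a closed manifold of dimension } t-3. \tag{5}$$

Let $x\in M_\pi$. Choose a block $B$ with at least 12 elements and a 4-set $C\subset B$, and decompose $T_xM$ as in (4). Let $Y$ be the Young subgroup of the other blocks, embedded in $\mathbb A_m$ as in 5.1. Then $A_\pi$ is generated by ${\rm Alt}(B)$ and $Y$.

By Schur's lemma, a generator $(aa')(ij)$ of $Y$ acts on $R_B$ as $\pm(aa')$. The sign is $+$, because its fixed space has codimension 2. Hence $Y$ acts trivially on the first summand of $T_xF_C=R_B^{{\rm Alt}(C)}\oplus T'$. By Lemma 4 ii), its fixed space in $T'$ has codimension $m-|B|-(t-1)$. So $M_\pi$ has codimension $m-t$ at $x$, which proves (5).

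For $x\in M_\pi$ we now define an ordered partition of all of $\Omega$. To compare $i$ and $j$, use $<_C$ for any 3-set or 4-set $C$ which avoids $i,j$ and satisfies $x\in F_C$. Given two such sets, some block of $\pi$ contains a 4-set disjoint from both and from $i,j$. So by 5.3 the choice does not matter. Transitivity follows by choosing $C$ to avoid three given indices. The resulting assignment is equivariant and independent of $\pi$, and strict inequalities are open conditions on $M_\pi$.

The partition $\rho$ of $x$ is coarser than or equal to $\pi$. Moreover $x\in M_\rho$: with $B$ and $C$ as above, $A_\rho$ is generated by ${\rm Alt}(B)$ and the elements $(aa')(ij)$ with $i\sim j$ outside $C$. By (5), *the partition of $x$ therefore has at least three blocks*.

For positive integers with $u+v+w=m$, let $\mu(u,v,w)$ be the number of points having a given ordered partition with successive block sizes $u,v,w$. This number is finite by (5), and depends only on the sizes by equivariance. It satisfies two relations:
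$$\mu(c,u,v)+\mu(u,c,v)+\mu(u,v,c)=1\qquad(c=3,4), \tag{6}$$
$$\mu(u+v,w,z)+\mu(u,v+w,z)+\mu(u,v,w+z)\equiv0\pmod2. \tag{7}$$

For (6), let $\pi=\{C,U,V\}$ have block sizes $c,u,v$. By Lemma 4 iii), exactly one point of $F_C$ has the ordered partition $U<V$ of $\Omega-C$. It lies in $M_\pi$, so its partition of $\Omega$ is $\pi$, with $C$ in one of the three possible positions. Conversely, a point with one of these three ordered partitions lies in $F_C$ and has $U<V$.

For (7), let $\pi=\{U,V,W,Z\}$ have block sizes $u,v,w,z$. Let $O$ be the open subset of the closed 1-manifold $M_\pi$ on which $U<V<W<Z$. At a boundary point of $O$, exactly one pair of adjacent blocks has merged, since at least three blocks remain.

Conversely, let $x$ have one of the three ordered partitions obtained in this way. Choose $i,j$ in the two merged blocks, and a 4-set $C$ avoiding them inside a block of $\pi$. The groups $A_\pi$ and $\langle(aa')(ij)\rangle$ generate $A_\rho$, where $\rho$ is the partition of $x$. By (5), $A_\rho$ fixes no nonzero tangent vector at $x$. So the curve $M_\pi\subset F_C$ crosses the hypersurface $\{i\sim j\}$ transversally at $x$, and exactly one of its two local branches lies in $O$.

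The left side of (7) thus counts the boundary points of the compact 1-manifold $\overline O$, and so it is even.

**5.5.** *The contradiction.*

For $0<u<v<m$, put $\nu(u,v)=\mu(u,v-u,m-v)$. Relation (7) says that
$$\nu(u,v)+\nu(u,w)+\nu(v,w)\equiv0\pmod2\qquad(u<v<w).$$
Define $s:\{1,\dots,m-1\}\to\mathbb Z_2$ by $s(1)=0$ and $s(v)=\nu(1,v)$ for $v>1$. Then $\nu(u,v)\equiv s(u)+s(v)$.

By (6), for $c\in\{3,4\}$ and $0<u<m-c$, the sequence
$$s(c),\quad s(u+c),\quad s(u),\quad s(m-c)$$
changes its value exactly once. Hence $s(m-c)\ne s(c)$, and $s(u)=s(c)$ implies $s(u+c)=s(c)$. By induction upwards from $c$ and downwards from $m-c$,
$$s(jc)=s(c),\qquad s(m-jc)\ne s(c)\qquad(0<jc<m).$$

In particular $s(3)=s(12)=s(4)$. On the other hand, $m=3i+4j$ for some positive integers $i,j$, and then
$$s(3)=s(3i)=s(m-4j)\ne s(4).$$
This contradiction proves Theorem 4. ∎
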